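# The hard congestion limit and the vanishing pressure limit for large entropy solutions of the one-dimensional Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that entropy solutions of the one-dimensional Euler equations with pressure $\kappa\rho^\gamma+\varepsilon(\rho/(1-\rho))^\beta$ converge along subsequences, globally in time, to solutions of the free-congested Euler equations. This holds for all $\kappa\ge0$ and $\gamma,\beta>1$, for data of any size, with shocks, vacuum and arbitrary congested sets. It gives global existence for the free-congested system with pressure. We also justify the vanishing pressure limit of polytropic gas dynamics for general bounded data, and show that this limit need not be the sticky particle solution.

## 1. Introduction

Fix $\kappa\ge 0$ and $\gamma,\beta>1$. On $\Omega=[0,\infty)\times\mathbb R$ consider
$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p_\varepsilon(\rho))_x=0, \tag{1}
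$$
$$
p_\varepsilon=p_0+\pi_\varepsilon,\qquad p_0=\kappa\rho^\gamma,\qquad \pi_\varepsilon=\varepsilon\Big(\frac{\rho}{1-\rho}\Big)^\beta .
$$
The formal limit as $\varepsilon\to0$ is the free-congested Euler system
$$
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\kappa\rho^\gamma+\pi)_x=0,\\
0\le\rho\le1,\qquad \pi\ge0,\qquad (1-\rho)\pi=0 .
\end{gathered}\tag{2}
$$

### Previous results

- Bianchini and Perrin [BP] proved the limit for well-prepared $C^1$ solutions before shocks form, with $\kappa>0$ and $\gamma<3$. They describe the general problem as largely open and note that their compensated compactness argument degenerates as $\varepsilon\to0$.
- Ancona, Bianchini and Perrin [ABP] obtained a global result for $\kappa>0$ and small BV perturbations of a single free/congested interface. Riemann problems were studied in [DHN].
- For $\kappa=0$, solutions of (2) have been constructed from sticky blocks and particles by Berthelin [Be] and Perrin [Pe]. For $\kappa>0$, Berthelin and Bouchut [BB] treat large data for a different model, in which excess mass is discarded. I know of no large-data existence theorem for (2) with $\kappa>0$.
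- The vanishing pressure limit, with $p=\varepsilon\rho^\beta$, was justified for Riemann data by Chen and Liu [CLi] and for $C^1$ solutions by Peng and Wang [PW]. I know of no result for general entropy solutions.

### New results

Write $v=1/\rho$. For a pressure law $p$ put
$$
c=(-dp/dv)^{1/2},\qquad k=\int_v^\infty c\,dv .
$$
The Riemann invariants are $u\pm k$. We denote by $k_\varepsilon$, $k_0$ and $r$ the function $k$ for the laws $p_\varepsilon$, $p_0$ and $\pi_\varepsilon$. Then $r\le k_\varepsilon\le k_0+r$.

A function $\psi$ generates the weak entropy pair $(\rho\eta_\psi,\ \rho u\eta_\psi+q_\psi)$, where
$$
\eta_v=-q_u,\qquad q_v=-c^2\eta_u,\qquad (\eta,q)|_{\rho=0}=(\psi(u),0).
$$
These pairs are constructed in Section 2. Superscripts $\varepsilon$ and $0$ refer to $p_\varepsilon$ and $p_0$.

An *entropy solution with bound $M$* is a pair $(\rho,u)$ which, together with its initial data, satisfies $|u|+k\le M$, and for which
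$$
\iint \big[\rho\eta_\psi\varphi_t+(\rho u\eta_\psi+q_\psi)\varphi_x\big]+\int(\rho\eta_\psi)|_{t=0}\,\varphi(0,x)\,dx\ge0 \tag{3}
$$
for all convex $\psi\in C^2$ and all $0\le\varphi\in C_c^\infty(\Omega)$. The choices $\psi(s)=\pm1,\pm s$ give (1).

The set $\{|u|+k\le M\}$ is the usual invariant region. An $\varepsilon$-independent $M$ amounts to the hypothesis of [BP]: bounded velocity and $\rho\le1-C\varepsilon^{1/(\beta-1)}$.

**Theorem A (hard congestion limit).** Let $(\rho^\varepsilon,u^\varepsilon)$, $\varepsilon\to0$, be entropy solutions of (1) with a common bound $M$. Suppose their initial densities and momenta converge weakly-$*$ to $(\rho_0,m_0)$, with $\int_{\mathbb R}(1-\rho_0)\,dx=\infty$. Then there are a subsequence, bounded functions $\rho,u$, and a Radon measure $\pi\ge0$ on $\Omega$ with the following properties.

1. We have $\rho^\varepsilon\overset*\rightharpoonup\rho$, $\ \rho^\varepsilon|u^\varepsilon-u|\to0$ in $L^1_{\rm loc}$, and $\pi_\varepsilon(\rho^\varepsilon)\rightharpoonup\pi$. If $\kappa>0$, then also $\rho^\varepsilon\to\rho$ in $L^1_{\rm loc}$.
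2. The triple $(\rho,u,\pi)$ is a weak solution of (2) with data $(\rho_0,m_0)$. The exclusion relation holds in the following sense: the averages $\rho_\delta(t,x)=\frac1{2\delta}\int_{x-\delta}^{x+\delta}\rho(t,\cdot)$ are continuous, and $(1-\rho_\delta)\pi\to0$ locally in total variation as $\delta\to0$.
3. For every convex $\psi\in C^2$,
$$
\partial_t(\rho\eta^0_\psi)+\partial_x(\rho u\eta^0_\psi+q^0_\psi+j_\psi)\le0\qquad(t>0),
$$
where $j_\psi$ is a measure with $|j_\psi|\le C_\psi\pi$ and absolutely continuous part $\partial_u\eta_\psi^0(1,u)\,\pi^{ac}$. If the data converge a.e. and $r(\rho_0^\varepsilon)\to0$ a.e., this inequality holds with the initial term, as in (3).

Some condition on the free volume is needed, since the collision of two semi-infinite congested blocks creates infinite pressure.

**Corollary B (global existence).** Let $\kappa\ge0$, $\gamma>1$, $u_0\in L^\infty$, $0\le\rho_0\le1$ and $\int(1-\rho_0)=\infty$. Then (2) has a global solution satisfying statements 2 and 3 above, including the initial term.

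**Theorem C (vanishing pressure limit).** Let $(\varrho^\varepsilon,u^\varepsilon)(t,y)$ be entropy solutions of the Euler equations with pressure $\varepsilon\varrho^\beta$ and a common bound $M$. Suppose their initial densities and momenta converge as Radon measures.

Then, along a subsequence, $\varepsilon(\varrho^\varepsilon)^\beta\to0$ in $L^1_{\rm loc}(\Omega)$, and there are a measure $\varrho$ and a bounded Borel function $u$ such that
$$
\varrho^\varepsilon S(u^\varepsilon)\rightharpoonup \varrho S(u)\quad\text{for every continuous }S .
$$
In particular, $(\varrho,u)$ solves $\varrho_t+(\varrho u)_y=0$, $(\varrho u)_t+(\varrho u^2)_y=0$ with the limiting data.

For every $\beta>1$ there are $\varepsilon$-independent data for which such a limit is not the sticky particle solution.

Uniqueness of the limits is not claimed.

### Method

The congestion pressure is bounded only in $L^1$, and it can concentrate. We first prove a version of Tartar's commutation relation that includes this concentration.

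For $\kappa>0$, we reduce the relation by testing it with complex exponentials of exponentially large frequency. The weights are chosen so that the concentration has a sign.

For $\kappa=0$, the relation alone does not suffice, because it admits an exceptional family of non-Dirac solutions. We exclude that family by a second blow-up and a rigidity argument for measures on lines.

Weak convergence of measures is always against compactly supported continuous functions.

## 2. Entropies

For polynomials $\psi$, define by induction on the degree
$$
\eta_\psi=\psi(u)+\int_v^\infty q_{\psi'}\,dv,\qquad q_\psi=\int_v^\infty c^2\eta_{\psi'}\,dv. \tag{4}
$$

**Lemma 1.** For $p=p_\varepsilon$, the value $\eta_\psi(v,u)$ is the integral of $\psi$ against a probability measure on $[u-k,u+k]$. Also $|q_\psi|\le p\sup_{[u-k,u+k]}|\psi'|$. Hence the pairs extend to $\psi\in C^1$. If $\psi$ is convex, then $\rho\eta_\psi$ is convex in $(\rho,\rho u)$.

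*Proof.* As a function of $k$, the speed $c$ increases strictly from $0$. The entropy equations give $(\partial_k\mp\partial_u)(c\eta\pm q)=c_k\eta$, so
$$
(c\eta\pm q)(k,u)=\int_0^k\eta\big(l,u\pm(k-l)\big)\,dc(l).
$$
Adding these identities shows that $\eta(k,u)$ is an average of $\eta$, with full support, over two segments that reach $l=0$. Thus the extrema of $\eta$ on the triangle $\{(l,s):0\le l\le k-|s-u|\}$ are attained on its base. This proves the first claim, and (4) gives the bound on $q_\psi$.

The same identities give $|q_\psi|\le c\eta_\psi$ when $\psi\ge0$. Since $\eta_{uu}=\eta_{\psi''}$, $\eta_{vv}=c^2\eta_{\psi''}$ and $\eta_{uv}=-q_{\psi''}$, a convex $\psi$ makes $\eta_\psi$ convex in $(v,u)$. This is equivalent to the last claim. ∎

For power laws the entropies are explicit [LPT]. For $\alpha>1$ put
$$
\theta_\alpha=\frac{\alpha-1}2,\qquad n_\alpha=\frac{\alpha+1}{2(\alpha-1)}>\frac12,\qquad \sigma_\alpha^2=\frac{\theta_\alpha}{\alpha}.
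$$
Let $G^\alpha_{k,u}$ be the probability measure with density proportional to $(k^2-(s-u)^2)^{n_\alpha-1}$ on $|s-u|<k$, and let $G^\alpha_{0,u}=\delta_u$. Its mean is $u$ and its variance is $\sigma_\alpha^2k^2$. Then
$$
\eta^0_\psi=\int\psi\,dG^\gamma_{k_0,u},\qquad q^0_\psi=\theta_\gamma\rho\int(s-u)\psi\,dG^\gamma_{k_0,u}. \tag{5}
$$

The law $\pi_\varepsilon=\varepsilon(v-1)^{-\beta}$ is a power law in $v-1$. Its pair $(\eta,q)$ generated by $f$ is $(H_f,\pi_\varepsilon Q_f)$, where, for $U=(r,u)$,
$$
H_f(U)=\int f\,dG^\beta_U,\qquad Q_f(U)=\frac1{\sigma_\beta^2r^2}\int(s-u)f\,dG^\beta_U .
$$
The function $Q_f$ is continuous, with $Q_f(0,u)=f'(u)$ and $|Q_f|\le\sup_{[u-r,u+r]}|f'|$. We also record
$$
(1-\rho)\pi_\varepsilon=\theta_\beta\sigma_\beta^2\,\rho r^2,\qquad r^2=C_\beta\,\varepsilon^{1/\beta}\pi_\varepsilon^{1-1/\beta}. \tag{6}
$$

Put $f_\psi(u)=\eta^0_\psi(1,u)$.

**Lemma 2.** Let $\psi\in C^1$ and $f=f_\psi$. As $\varepsilon\to0$, uniformly on $\{|u|\le M,\ k_\varepsilon\le M\}$,
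$$
\eta^\varepsilon_\psi=\eta^0_\psi+H_f-f(u)+o(1),\qquad q^\varepsilon_\psi=q^0_\psi+\pi_\varepsilon Q_f+o(1)(1+\pi_\varepsilon).
$$

*Proof.* By Lemma 1 it suffices to treat polynomials. Call the two errors $e_\psi$ and $d_\psi$. Since $f_{\psi'}=f'$, formula (4) gives $e_\psi=\int_v^\infty d_{\psi'}\,dv$ and
$$
d_\psi=\int_v^\infty\Big[e_{\psi'}|\partial_vp_\varepsilon|+(H_{f'}-f')|\partial_vp_0|+(\eta^0_{\psi'}-f')|\partial_v\pi_\varepsilon|\Big]dv .
$$
We show by induction on the degree that $e_\psi=o(1)$, $d_\psi=o(1)(1+\pi_\varepsilon)$ and $\int|d_\psi|\,dv=o(1)$. Integrals are taken over $\{k_\varepsilon\le M\}$, where $\int p_\varepsilon\,dv\le C$.

The claim for $e_\psi$ is immediate. Consider the three terms of $d_\psi$.

- The first is $o(1)p_\varepsilon$.
- We have $|H_{f'}-f'|\le Cr\le CM$, and $r\to0$ for each $v>1$. So the second term tends to $0$ uniformly, and it is bounded by $Cp_0$.
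- We have $|\eta^0_{\psi'}-f'|\le C\min(1,v-1)$. So the third term is at most $C\min(1,v-1)\pi_\varepsilon\le C(h+\mathbf 1_{v>1+h})\pi_\varepsilon$ for every $h>0$.

Each term therefore satisfies both required bounds. ∎

## 3. The commutation relation

In Sections 3–5 we assume the hypotheses of Theorem A.

Let $D^\varepsilon\ge0$ be the entropy dissipation measure for $\psi=s^2/2$ in $t>0$. For any $\psi\in C^2$, the functions $Cs^2/2\pm\psi$ are convex on $[-M,M]$ when $C$ is large. Hence
$$
|\partial_t(\rho\eta_\psi)+\partial_x(\rho u\eta_\psi+q_\psi)|\le C_\psi D^\varepsilon. \tag{7}
$$

**Lemma 3.** The functions $\pi_\varepsilon(\rho^\varepsilon)$ are bounded in $L^1_{\rm loc}(\Omega)$, and the measures $D^\varepsilon$ are locally bounded. Moreover $r\to0$ and $(1-\rho^\varepsilon)\pi_\varepsilon\to0$ in $L^1_{\rm loc}(\Omega)$.

*Proof.* We adapt the test function of [BP]. Fix $T$. Take a cutoff $0\le\zeta(x)\le1$ with $\int|\zeta'|=2$, and put $A(t)=\int\zeta(1-\rho^\varepsilon)\,dx$ and $Z=\int\zeta$. Then $|A'|\le2M$. If $\zeta=1$ on a large enough interval, $A\ge1$ on $[0,T+1]$ for small $\varepsilon$.

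The function
$$
\phi(t,x)=\int_{-\infty}^x\zeta\,\big[A(t)-Z(1-\rho^\varepsilon)\big]\,dx'
$$
has compact support in $x$. It is uniformly Lipschitz by the mass equation.

Test the momentum equation with $\phi$ times a time cutoff that equals $1$ on $[0,T]$ and vanishes after $T+1$. Since $(1-\rho)p_\varepsilon$ is bounded by (6), we obtain $\int_0^T\!\int\zeta A\,p_\varepsilon\le C$. The other claims follow from (3), Lemma 1 and (6). ∎

We use a standard interaction identity; compare [GP].

**Lemma 4.** Let $E_i,F_i$, $i=1,2$, be bounded functions such that $\partial_tE_i+\partial_xF_i=\varsigma_i$ are measures. Let $\Phi(t,x,x')$ be Lipschitz with compact support. Then
$$
\iint\Phi(t,x,x)(F_1E_2-E_1F_2)=\iiint_{x<x'}\big[\Phi_tE_1E_2'+\Phi_xF_1E_2'+\Phi_{x'}E_1F_2'\big]+\mathcal R, \tag{8}
$$
where primes denote evaluation at $(t,x')$, and
$$
|\mathcal R|\le\|\Phi\|_\infty\big(\|\varsigma_1\|\,\|E_2\|_{L^\infty_tL^1_x}+\|\varsigma_2\|\,\|E_1\|_{L^\infty_tL^1_x}\big).
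$$
The norms are taken on a neighborhood of the projections of $\operatorname{supp}\Phi$.

*Proof.* Mollify, and test the identity
$$
\partial_t(E_1E_2')+\partial_x(F_1E_2')+\partial_{x'}(E_1F_2')=\varsigma_1E_2'+E_1\varsigma_2'
$$
with $\Phi\mathbf 1_{x<x'}$. Then remove the mollification. ∎

### Blow-up

Write $X=(t,x)$. Pass to a subsequence such that:

- $(\rho^\varepsilon,u^\varepsilon)$ generates a Young measure $\nu_X$;
- $D^\varepsilon\rightharpoonup D$;
- the measures $\pi_\varepsilon\,dX\otimes\delta_{(r,u^\varepsilon)}$ converge on $\Omega\times\mathcal H$, where $\mathcal H=[0,M]\times[-M,M]$.

Disintegrate the last limit as $\pi(dX)\hat\mu_X(dU)$, and set $\mu_X=\pi^{ac}(X)\hat\mu_X$.

At a.e. point $X_0$ we have $D(B_h(X_0))=O(h^2)$, while rescaling space and time by $h$ multiplies the dissipation by $h^{-1}$. Lebesgue differentiation and a diagonal argument therefore give, for a.e. $X_0$, rescaled solutions
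$$
(\rho_j,u_j)(X)=(\rho^{\varepsilon_j},u^{\varepsilon_j})(X_0+h_jX),\qquad \varepsilon_j,h_j\to0,
$$
such that on $\mathbb R^2$, for all continuous $g$,
$$
g(\rho_j,u_j)\rightharpoonup\int g\,d\nu,\qquad \pi_j\,g(r_j,u_j)\rightharpoonup\int g\,d\mu,\qquad D_j\rightharpoonup0. \tag{9}
$$
Here $\nu=\nu_{X_0}$ and $\mu=\mu_{X_0}$, so the limits are constants. By (6), $r_j\to0$ and $(1-\rho_j)\pi_j\to0$ in $L^1_{\rm loc}$.

Fix such a point. Define
$$
a(\psi)=\int\rho\eta^0_\psi\,d\nu,\qquad b(\psi)=\int(\rho u\eta^0_\psi+q^0_\psi)\,d\nu+\int Q_{f_\psi}\,d\mu .
$$
For $U=(r,u)$ set $\omega_U(f_1,f_2)=H_{f_1}Q_{f_2}-H_{f_2}Q_{f_1}$. Thus
$$
\omega_U(f_1,f_2)=\frac1{\sigma_\beta^2r^2}\iint(s'-s)f_1(s)f_2(s')\,G^\beta_U(ds)G^\beta_U(ds'), \tag{10}
$$
understood by continuity at $r=0$. Finally, put
$$
\Lambda(\psi_1,\psi_2)=\int\rho\,(\eta^0_{\psi_1}q^0_{\psi_2}-\eta^0_{\psi_2}q^0_{\psi_1})\,d\nu+\int\omega_U(f_{\psi_1},f_{\psi_2})\,d\mu .
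$$

**Proposition 5.** For all $\psi_1,\psi_2\in C^2$, possibly complex valued,
$$
\Lambda(\psi_1,\psi_2)=a(\psi_1)b(\psi_2)-a(\psi_2)b(\psi_1). \tag{11}
$$

*Proof.* Let $(E_i,F_i)$ be the entropy pair of $(\rho_j,u_j)$ generated by $\psi_i$. By Lemma 2 and (9),
$$
E_i\rightharpoonup a(\psi_i),\qquad F_i\rightharpoonup b(\psi_i),\qquad E_1F_2-E_2F_1\rightharpoonup\Lambda(\psi_1,\psi_2).
$$
In the last limit we used $(1-\rho_j)\pi_j\to0$, which lets us set $\rho=1$ in every term multiplied by $\pi_j$.

We have $|F_i|\le C(1+\pi_j)$, and $\pi_j$ has a constant weak limit. By (7), for $g\in C_c^\infty$, the variation of $t\mapsto\int gE_i\,dx$ on a bounded interval $I$ is at most $C_g|I|+o(1)$. These functions therefore converge locally uniformly in $t$. Since $E_i$ is uniformly bounded, the primitives $\int_0^xE_i\,dx'$ converge locally uniformly in $(t,x)$.

Apply (8) with $\Phi=\varphi(t,x)\zeta(x')$, where $\zeta=1$ on the spatial support of $\varphi$. The remainder tends to zero. In each term on the right, integrate a factor $E_i$ first. The result converges uniformly, and it multiplies a weakly convergent sequence bounded in $L^1_{\rm loc}$.

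So the right side converges to the same expression for the constant pairs $(a(\psi_i),b(\psi_i))$. Applying (8) to those constants gives (11). ∎

Let $\bar\rho=\int\rho\,d\nu$ and $\bar m=\int\rho u\,d\nu$. Taking $\psi_1=1$ in (11) gives
$$
(1-\bar\rho)\,b(\psi)=\int\big[\rho(u-\bar m)\eta^0_\psi+(1-\rho)q^0_\psi\big]\,d\nu. \tag{12}
$$

If $\bar\rho=0$, then $\nu$ is carried by the vacuum. If $\bar\rho=1$, then $\rho=1$ $\nu$-a.e., and (12) with $\psi=s$ shows that $u$ has zero variance.

**In Sections 4 and 5 we therefore assume $0<\bar\rho<1$.** The functional $a$ is a positive measure of mass $\bar\rho$. By (5) and (12),
$$
|b(\psi)|+\Big|\int Q_{f_\psi}\,d\mu\Big|\le C\,a(|\psi|). \tag{13}
$$

## 4. The case $\kappa>0$

We use the reduction theorem of DiPerna, Ding–Chen–Luo, Lions–Perthame–Tadmor and Lions–Perthame–Souganidis, which is proved for the full range $\gamma>1$ in [LPT, LPS]:

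> For $p=\kappa\rho^\gamma$ with $\kappa>0$, a compactly supported probability measure that satisfies Tartar's relation for all weak entropy pairs is either carried by the vacuum or is a Dirac mass.

Tartar's relation is (11) with $\mu=0$.

**Proposition 6.** If $\kappa>0$ and $0<\bar\rho<1$, then $\mu=0$. Consequently $\nu$ is a Dirac mass.

### Notation and Bessel estimates

Put $K=k_0|_{\rho=1}$, $n=n_\gamma$ and $\lambda=\min(1,2n-1)>0$. Let $\chi=\rho\,G^\gamma_{k_0,u}$, and note that $\rho=(k_0/K)^{2n-1}$. Then $a=\int\chi\,d\nu$, and the $\nu$-integrand of $\Lambda$ is
$$
\theta_\gamma\iint(s'-s)\psi_1(s)\psi_2(s')\,\chi(ds)\chi(ds'). \tag{14}
$$

Call $[u-k_0,u+k_0]$ the *range* of a non-vacuum $\nu$-state, and $[u-r-K,u+r+K]$ the range of a $\mu$-state. The contribution of a state to $\Lambda$ depends only on $\psi_1,\psi_2$ on its range.

The function $L_\alpha(z)=\int e^{zs}\,dG^\alpha_{1,0}$ is a constant multiple of $z^{1/2-n_\alpha}I_{n_\alpha-1/2}(z)$. The standard expansion of the modified Bessel function $I$ in the closed right half-plane gives
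$$
|L_\alpha(z)|+|L_\alpha'(z)|\le Ce^{\operatorname{Re}z}(1+|z|)^{-n_\alpha}\qquad(\operatorname{Re}z\ge0). \tag{15}
$$
For large $\operatorname{Re}z$ it also gives
$$
|L_\alpha(z)|\ge C^{-1}e^{\operatorname{Re}z}|z|^{-n_\alpha},\qquad \frac{L_\alpha'}{L_\alpha}=1-\frac{n_\alpha}z+O\big(|z|^{-2}+e^{-2\operatorname{Re}z}\big). \tag{16}
$$

Shift $s$ and $u$ by a common constant so that the convex hull of $\operatorname{supp}a$ is $[s_-,0]$. Write $z=N+i\xi$ with $N$ large, and $\psi_z(s)=e^{zs}$. By (15), for $\nu$-a.e. state,
$$
|\chi(\psi_z)|\le Ck_0^{2n-1}(1+k_0|z|)^{-n}\le C|z|^{-n+(1-\lambda)/2}. \tag{17}
$$

### Proof of Proposition 6

**Step 1: $\mu$-almost every range lies in $[s_-,0]$.** Take $\psi=0$ on $(-\infty,0]$ with $\psi'>0$ on $(0,\infty)$. Then $Q_{f_\psi}\ge0$, with strict inequality when $u+r+K>0$. By (13), $\int Q_{f_\psi}\,d\mu=0$. The left endpoint is treated in the same way.

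**Step 2: the case $|s_-|\le2K$.** By Step 1, $\mu=\mu_0\delta_{(0,-K)}$ for some $\mu_0\ge0$. Apply (13) to $\psi_N$, using (16) and (17):
$$
\mu_0N^{1-n}\le CN^{-n+(1-\lambda)/2}.
$$
Letting $N\to\infty$ gives $\mu_0=0$.

It remains to exclude the case $|s_-|=2K+4d$ with $d>0$. Assume it holds, and put $J=(-\infty,s_-+d)$.

**Step 3: there are $\psi_1,\psi_2\in C_c^\infty(J)$ with $\Lambda(\psi_1,\psi_2)\ne0$.** Suppose not. Since $a\neq0$ on $J$, (11) shows that $b$ is a constant multiple of $a$ on $J$. Subtracting that multiple of $a$ from $b$ in (11), and using (13), gives
$$
|\Lambda(e^{-2Ns},e^{-Ns})|\le Ce^{-3Ns_--Nd}.
$$

On the other hand, for any positive measure $F$,
$$
\iint(s'-s)e^{-2Ns-Ns'}\,dF\,dF=\iint_{s<s'}(s'-s)\big(e^{N(s'-s)}-1\big)e^{-Ns-2Ns'}\,dF\,dF\ge0 .
$$
The map $\psi\mapsto f_\psi$ multiplies real exponentials by positive constants. So by (10) and (14), every state contributes nonnegatively to $\Lambda(e^{-2Ns},e^{-Ns})$.

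The states whose $\chi$ charges $(-\infty,s_-+d/4)$ have positive $\nu$-measure. They contribute at least $C^{-1}e^{-3Ns_--3Nd/4}$. This contradicts the upper bound for large $N$.

**Step 4: $a$ and $b$ are more regular than a single kernel $\chi$.** Set
$$
\ell(\xi)=e^{-2KN}|L_\gamma(Kz)|^2\asymp|z|^{-2n}.
$$
By (11) and Step 3, $a(\psi_z)$ and $b(\psi_z)$ are fixed linear combinations of $\Lambda(\psi_1,\psi_z)$ and $\Lambda(\psi_2,\psi_z)$. Only states whose range meets $J$ contribute to these.

If such a range has length at most $2K+2d$, it lies in $(-\infty,-d]$, and the state contributes $O(|z|e^{-Nd})$. All remaining states are $\mu$-states with $r>d$. For them, with $f=f_{\psi_z}$,
$$
H_f=L_\gamma(Kz)e^{zu}L_\beta(rz),\qquad Q_f=L_\gamma(Kz)e^{zu}\frac{L_\beta'(rz)}{\sigma_\beta^2r}.
$$
Step 1 and (15) now give
$$
|a(\psi_z)|+|b(\psi_z)|\le C\big(\ell^{1/2}|z|^{-n_\beta}+|z|e^{-Nd}\big). \tag{18}
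$$

**Step 5: a weighted identity.** Let $S(\xi)=\int|\chi(\psi_z)|^2\,d\nu$. Apply (11) to $(\overline{\psi_z},\psi_z)$ and divide by $i$. By (10) and (14),
$$
-\theta_\gamma S'(\xi)+\ell(\xi)\int\frac{\sin\xi w}{w}\,\Xi(dw)=2\operatorname{Im}\big(\overline{a(\psi_z)}\,b(\psi_z)\big). \tag{19}
$$
Here $\Xi$ is a finite positive measure independent of $\xi$. It is the image under $w=s'-s$ of
$$
\int\frac{(s'-s)^2}{\sigma_\beta^2r^2}\,e^{N(s+s'+2K)}\,G_U^\beta\otimes G_U^\beta\,d\mu,
$$
with the states $r=0$ contributing an atom at $w=0$.

Fix $0<\tau\le\min(K,d/(n+2))$, and put
$$
T=e^{\tau N},\qquad R=T^{\lambda/2},\qquad W(\xi)=\frac{\xi\,e^{-\xi^2/T^2}}{\xi^2+R^2}.
$$
For large $N$ we have $N\le R$ and $2R\le T$. The weight $W$ is a positive superposition of functions $\xi e^{-h\xi^2}$, $h>0$. Hence
$$
\int_0^\infty W(\xi)\frac{\sin\xi w}w\,d\xi\ge0\quad\text{for all }w .
$$
Multiply (19) by $W/\ell$, integrate, discard this nonnegative term, and integrate by parts. With $\iota=\min(\frac12,2n_\beta-1)>0$, estimate (18) gives
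$$
\begin{aligned}
\int_0^\infty S\,(W/\ell)'\,d\xi
&\le C\int_0^\infty W\big(|z|^{-2n_\beta}+|z|^{2n+2}e^{-2Nd}\big)\,d\xi\\
&\le C\big(R^{-1-\iota}+T^{2n+3}e^{-2Nd}\big)\le CR^{-1-\iota}.
\end{aligned}\tag{20}
$$

**Step 6: the contradiction.** By (16), for large $N$ and all $\xi>0$,
$$
\begin{aligned}
\Big(\log\frac W\ell\Big)'&=\frac1\xi-\frac{2\xi}{\xi^2+R^2}-\frac{2\xi}{T^2}+\frac{2n\xi}{\xi^2+N^2}+O\big(|z|^{-2}+e^{-2KN}\big)\\
&\ge\frac{\lambda}{2\xi}-\frac{3\xi}{T^2}.
\end{aligned}
$$
We used $N\le R$, $|z|^{-2}\le(N\xi)^{-1}$, and $e^{-2KN}\le T^{-2}\le T^{-1}(\xi^{-1}+\xi T^{-2})$.

By (17), $S/\ell\le C|z|^{1-\lambda}$. So the negative term contributes to the left side of (20) at most
$$
CT^{-2}\int_0^\infty e^{-\xi^2/T^2}|z|^{1-\lambda}\,d\xi\le CT^{-\lambda}=CR^{-2}
$$
in absolute value.

Fix $\delta>0$. Since $0\in\operatorname{supp}a$, there is a set of positive $\nu$-measure on which $k_0$ is bounded below and $u+k_0\ge-\delta$. By (16), $S/\ell\ge c_\delta e^{-2\delta N}$ for all $\xi$ when $N$ is large. Integrating the positive term over $[R,2R]$, we get from (20)
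$$
c_\delta\,e^{-2\delta N}R^{-1}\le CR^{-1-\iota}.
$$
This fails for large $N$ if $4\delta<\iota\tau\lambda$. ∎

## 5. The case $\kappa=0$

Now $\eta^0_\psi=\psi(u)$, $q_\psi^0=0$ and $f_\psi=\psi$. The measure $a$ is the distribution of $u$ under $\rho\nu$. We drop the index $\beta$ from $G,\theta,\sigma$.

**Proposition 7.** If $\kappa=0$ and $0<\bar\rho<1$, then $a$ is concentrated at one point.

Suppose it is not. We derive a contradiction in five steps.

### Step 1: the exceptional solution of the commutation relation

By (12), $(1-\bar\rho)b=(s-\bar m)a$. By linearity we may apply (11) to polynomial kernels of the form $(s'-s)g(s,s')$. This gives the identity of finite measures
$$
\int\frac{(s'-s)^2}{\sigma^2r^2}\,G_U\otimes G_U\,d\mu=\frac{(s'-s)^2}{1-\bar\rho}\,a\otimes a ,
$$
where the integrand on the left is $2\delta_{(u,u)}$ when $r=0$.

The right side does not charge the diagonal, so $\mu\{r=0\}=0$. The left side is then absolutely continuous. Since $a$ is not concentrated at a point, it follows that $a$ has no atoms. Therefore
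$$
a\otimes a=\int G_U\otimes G_U\,d\mu',\qquad \mu'=(1-\bar\rho)(\sigma r)^{-2}\mu .
$$
If $\psi$ is real and $a(\psi)=0$, then $\int G_U(\psi)^2\,d\mu'=0$. Hence $G_U=a/\bar\rho$ for $\mu$-a.e. $U$. So there is $U_*=(r_*,u_*)$ with $r_*>0$ such that
$$
\mu\text{ is a positive multiple of }\delta_{U_*},\qquad a=\bar\rho\,G_*,\qquad G_*:=G_{U_*}. \tag{21}
$$

### Step 2: free-volume coordinates

We use the classical change of variables for hard rods:
$$
dy=(1-\rho)\,dx+\rho u\,dt,\qquad y(0,0)=0,\qquad \varrho=\frac{\rho}{1-\rho}. \tag{22}
$$
The form $dy$ is closed by the mass equation. For fixed $\varepsilon$, the map $(t,x)\mapsto(t,y)$ is bi-Lipschitz.

We have $\rho(dx-u\,dt)=\varrho(dy-u\,dt)$. So the map turns entropy solutions of (1) with $\kappa=0$ into entropy solutions for the pressure $\varepsilon\varrho^\beta$, and conversely. Dissipation measures are pushed forward.

For the sequence (9), these maps converge locally uniformly to the invertible linear map given by $y=(1-\bar\rho)x+\bar mt$. From now on $X=(t,y)$. Put
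$$
U_j=(r_j,u_j),\qquad g_j=\varrho_j\,dX\,G_{U_j}(ds),\qquad P_j=\varrho_j^2r_j^2 .
$$
By (6), $P_j\,dy$ is a constant multiple of $\rho_j\pi_j\,dx$ at fixed time. Hence (9) and (21) give
$$
\begin{gathered}
g_j\rightharpoonup \frac{\bar\rho}{1-\bar\rho}\,dX\otimes G_*,\qquad P_j\text{ is bounded in }L^1_{\rm loc},\\
e_j:=\big(\varrho_jr_j+P_j|U_j-U_*|\big)dX+D_j\rightharpoonup0 .
\end{gathered}\tag{23}
$$
The entropy pairs are
$$
\begin{aligned}
E_\psi&=\varrho\int\psi\,dG_U,\\
F_\psi&=\varrho\int\big(u+\theta(s-u)\big)\psi\,dG_U=\varrho\int s\psi\,dG_U+O(\varrho r).
\end{aligned}\tag{24}
$$

### Step 3: choice of a point and a scale

Let $\mathfrak m_j=\varrho_j\,dX$. For any positive measure $e$, the Besicovitch covering theorem gives
$$
\mathfrak m_j\{X\in B_1:\ e(B_h(X))>L\,\mathfrak m_j(B_h(X))\text{ for some }h\le2\}\le C\,e(B_3)/L .
$$
By (23), we can therefore choose $X_j\in B_1$, numbers $\delta_j\to0$ and a constant $C$ such that, for every ball $B=B_h(X_j)$ with $h\le2$,
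$$
e_j(B)\le\delta_j\mathfrak m_j(B),\qquad \int_B(1+P_j)\,dX\le C\,\mathfrak m_j(B). \tag{25}
$$
We also take $X_j$ to be a Lebesgue point of $(\varrho_j,U_j)$ with $\varrho_j(X_j)>0$. Translate $X_j$ to the origin.

For a positive measure $g(dX,ds)$, let $\mathfrak m$ be its $X$-marginal. Let $V(h)$ be the variance of $s$ under the normalized restriction of $g$ to $B_h\times\mathbb R$. Define
$$
\Delta(g,h)=\Big|\frac{\mathfrak m(B_{2h})}{\mathfrak m(B_h)}-4\Big|+\Big|\frac{V(h)}{\sigma^2r_*^2}-1\Big| .
$$
This quantity vanishes for positive multiples of $dX\otimes G_*$.

The function $\Delta(g_j,\cdot)$ is continuous. By (23), it tends to $0$ locally uniformly on $(0,1]$ as $j\to\infty$. On the other hand, (25) gives $r_j(0)\le\delta_j$, so $\Delta(g_j,0+)\to1$. Thus there are scales $\tilde h_j\to0$ such that
$$
\Delta(g_j,\tilde h_j)=\tfrac12,\qquad \Delta(g_j,h)\le\tfrac12\quad(\tilde h_j\le h\le1).
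$$

Rescale $X$ by $\tilde h_j$. Divide the density by its average $A_j$ over $B_{\tilde h_j}$, leaving $U_j$ unchanged, and keep the same notation.

The bound on $\Delta$ is a doubling condition, so the new densities are bounded in $L^1_{\rm loc}(\mathbb R^2)$. By (25), $A_j\ge1/C$. The rescaling divides $P_j$ by $A_j^2$, and it multiplies the ratio of dissipation to mass by $\tilde h_j$. So (25) shows that, after rescaling, $P_j$ is still locally bounded in $L^1$ and $e_j\rightharpoonup0$. Formulas (7) and (24) remain valid.

Extract limits $g_j\rightharpoonup g$ and $P_j\rightharpoonup P$. By (24),
$$
\partial_tg+s\,\partial_yg=0\quad\text{on }\mathbb R^2\times[-M,M].
$$
Hence $g$ is the image of $dt\otimes\Gamma(dy,ds)$ under $(t,y,s)\mapsto(t,y+st,s)$, for a locally finite positive measure $\Gamma$ on lines. In particular $g$ gives no mass to circles in the $X$-plane, and so
$$
\Delta(g,1)=\tfrac12,\qquad \Delta(g,h)\le\tfrac12\quad(h\ge1). \tag{26}
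$$

### Step 4: where the lines cross

By (7) and (24), the spatial averages of $E_\psi$ against test functions are locally bounded in $BV(dt)$. Thus the time slices $g_j(t)$ have locally uniformly bounded mass. Along a subsequence they converge to $g(t)$ for a.e. $t$.

Take $\psi_1,\psi_2\in C_c^\infty$ with disjoint supports. Apply (8) with $\Phi=\varphi(t,y)\zeta(y')$ as before. The remainder tends to zero. By (24),
$$
E_{\psi_1}F_{\psi_2}-E_{\psi_2}F_{\psi_1}=\theta\sigma^2P_j\,\omega_{U_j}(\psi_1,\psi_2).
$$
Since $P_j|U_j-U_*|\to0$, the left side of (8) tends to
$$
\frac{\theta}{r_*^2}\int\varphi\,dP\ \iint(s-s')\psi_1(s)\psi_2(s')\,dG_*\,dG_* .
$$

Lines with different slopes meet at only one time. So for a.e. $t$, the measure $|\psi_1|g(t)\otimes|\psi_2|g(t)$ does not charge $\{y=y'\}$. We may therefore pass to the limit on the right side of (8), by (24) and dominated convergence. The limit is
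$$
\iint\psi_1(s)\psi_2(s')\int_{\{t:\ y+st<y'+s't\}}\frac d{dt}\Phi(t,y+st,y'+s't)\,dt\ d\Gamma\,d\Gamma .
$$
The inner integral equals $\operatorname{sign}(s-s')$ times the value of $\varphi$ at the crossing point of the two lines.

Absorb the constant $\theta/r_*^2$ into $P$. We have proved that, on $\{s\ne s'\}$,
$$
\begin{gathered}
\Gamma\otimes\Gamma\ \text{ is the image of }\ |s-s'|\,P(dt\,dy)\,G_*(ds)\,G_*(ds')\\
\text{under }\ (t,y,s,s')\mapsto(y-st,\,s,\,y-s't,\,s').
\end{gathered}\tag{27}
$$

### Step 5: rigidity

By (26), $\Gamma$ is not carried by a single velocity. So (27) implies that $P\ne0$, and that $\Gamma$ gives no mass to $G_*$-null sets of velocities. Write $\Gamma=\Gamma_s(dy)\,G_*(ds)$. Then (27) holds fiberwise for $G_*\otimes G_*$-a.e. $(s,s')$, and $\Gamma_s\neq0$ for a.e. $s$.

Fix a typical $s$, and use the coordinates $(w,t)=(y-st,t)$ on $\mathbb R^2$. For a.e. $s'$, (27) reads
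$$
P=\Gamma_s(dw)\,\Theta^{s'}_w(dt),
$$
where $\Theta_w^{s'}$ is $|s-s'|^{-1}$ times the image of $\Gamma_{s'}$ under $w'\mapsto(w'-w)/(s-s')$.

Disintegrations are unique, and $\Theta^{s'}_w$ is continuous in $w$. So for all $w\in\operatorname{supp}\Gamma_s$, the measure $\Theta_w=\Theta_w^{s'}$ is the same for all $s'$ in a set of full measure. There are two cases.

*Case 1: for some typical $s$, $\operatorname{supp}\Gamma_s$ contains two points $w_1\ne w_2$.* Then $\Theta_{w_2}$ is the translate of $\Theta_{w_1}$ by $(w_1-w_2)/(s-s')$ for a.e. $s'$. Since $G_*$ has no atoms, $\Theta_{w_1}$ has uncountably many periods.

Its periods form a closed subgroup of $\mathbb R$, so $\Theta_{w_1}=c_0\,dt$ for a constant $c_0>0$. Hence $\Gamma_{s'}=c_0\,dy$ for a.e. $s'$, and $g=c_0\,dX\otimes G_*$. This contradicts $\Delta(g,1)=\frac12$.

*Case 2: almost every $\Gamma_s$ is a single atom.* Then $P$ is a single atom, and $\Gamma$-a.e. line passes through it. Thus $\Gamma$ is finite, and the mass of $g$ in $B_h$ is asymptotic to a positive multiple of $h$ as $h\to\infty$. The doubling ratio tends to $2$, which contradicts (26).

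Both cases are impossible, so Proposition 7 holds. ∎

## 6. Proofs of the main results

### Proof of Theorem A

Set $\rho=\bar\rho$ and $u=\bar m/\bar\rho$, with $u=0$ where $\bar\rho=0$. We combine the remarks after (12) with Propositions 6 and 7. At a.e. $X$, the velocity equals $u(X)$ on $\nu_X$-almost every non-vacuum state. If $\kappa>0$, the density also equals $\rho(X)$ $\nu_X$-a.e.

This proves statement 1. The weak formulation of (1), including its initial term, then passes to the limit.

*The exclusion relation.* Write $m=\rho u$. Apply (8) to the mass and momentum equations, with
$$
\Phi=\varphi(t,x')\big(1-|x'-x|/\delta\big)_+ .
$$
Average the result with its counterpart under the reflection $x\mapsto-x$. By Lemma 3,
$$
\iint\varphi\,\rho^\varepsilon p_\varepsilon=\iint\varphi\,\big[\rho^\varepsilon_\delta\,(\rho^\varepsilon(u^\varepsilon)^2+p_\varepsilon)-m^\varepsilon_\delta\,m^\varepsilon\big]+O(\delta),
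$$
uniformly in $\varepsilon$. The derivative $\varphi_t$ enters the error only through its $L^1$ norm. So a time cutoff extends the formula to all $\varphi\in C_c^\infty(\Omega)$.

For fixed $\delta$, the mass equation makes $\rho^\varepsilon_\delta$ uniformly Lipschitz, so $\rho_\delta^\varepsilon\to\rho_\delta$ locally uniformly. Also $m^\varepsilon_\delta\to m_\delta$ in $L^1_{\rm loc}$, because $m^\varepsilon-\rho^\varepsilon u\to0$ in $L^1_{\rm loc}$ and $\rho^\varepsilon(t)\overset*\rightharpoonup\rho(t)$ for each $t$. Finally, $\rho^\varepsilon\pi_\varepsilon\rightharpoonup\pi$. Hence
$$
\int\varphi\,(1-\rho_\delta)\,d\pi=\iint\varphi\,\big[(\rho_\delta-\rho)(\rho u^2+\kappa\rho^\gamma)-(m_\delta-m)m\big]+O(\delta).
$$
The right side tends to $0$ with $\delta$. Since $(1-\rho_\delta)\pi\ge0$, statement 2 follows.

*The entropy inequalities.* By Lemmas 2 and 3, (3) passes to the limit with $j_\psi=\lim\pi_\varepsilon Q_{f_\psi}$. Under the additional assumption on the data, the initial term converges too. The absolutely continuous part of $j_\psi$ is $\int Q_{f_\psi}\,d\mu_X$. It remains to identify $\mu_X$; write $\bar u=u(X)$.

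If $\bar\rho<1$, substitute the reduced measure $\nu$ into (12) with $\psi=s$. This gives $\mu_X=0$.

If $\bar\rho=1$, choose polynomials with $f_{\psi_1}=(s-\bar u)^2$ and $f_{\psi_2}=(s-\bar u)^3$. This is possible because $\psi\mapsto f_\psi$ preserves leading terms. Then (11) reduces to
$$
\int\omega_U(f_{\psi_1},f_{\psi_2})\,d\mu_X=0 .
$$
Symmetrizing (10) shows that the integrand is positive when $r>0$. When $r=0$ it equals $(u-\bar u)^4$. So $\mu_X=\pi^{ac}(X)\,\delta_{(0,\bar u)}$, which proves statement 3. ∎

### Proof of Corollary B

We use the existence theorem of Chen and LeFloch [CLe]. Its hypotheses are $p\in C^4(0,\infty)$, $p'>0$, $2p'+\rho p''>0$, and, near the vacuum,
$$
p=C_0\rho^\alpha(1+\mathcal P(\rho)),\qquad 1<\alpha<3,\qquad |\mathcal P^{(i)}|\le C\rho^{1-i}\quad(0\le i\le4).
$$
For bounded data, the Lax–Friedrichs scheme then converges along a subsequence to a global solution. This solution stays in the invariant region and satisfies the entropy inequalities for convex weak entropies.

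Choose $\beta=\gamma$ if $\gamma<3$, and $\beta=2$ otherwise. Take the data $\rho_0^\varepsilon=\min(\rho_0,1-\varepsilon^{1/\beta})$ and $u_0$. Then $\pi_\varepsilon(\rho_0^\varepsilon)\le1$, so $r(\rho_0^\varepsilon)\to0$ uniformly by (6). The data therefore have a common bound $M$.

The law $p_\varepsilon$ satisfies the hypotheses of [CLe] with $\alpha=\beta$, after modification outside the invariant region. By Lemma 1, the resulting solutions satisfy (3). Theorem A now applies. ∎

### Proof of Theorem C

*Convergence.* Invert (22), so that $dx=(1+\varrho)\,dy-\varrho u\,dt$. This gives entropy solutions of (1) with $\kappa=0$ and bound $M$.

The masses of $\varrho^\varepsilon(t)$ are locally uniformly bounded, because $|u^\varepsilon|\le M$. So bounded sets in $(t,y)$ correspond to uniformly bounded sets in $(t,x)$. In particular, any weak limit of the transformed data satisfies $\int(1-\rho_0)=\infty$, and Theorem A applies.

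The maps $y=Y^\varepsilon(t,x)$ converge locally uniformly to a Lipschitz map $Y$, with $Y_x=1-\rho$ and $Y_t=\rho u$. Hence
$$
\varrho^\varepsilon S(u^\varepsilon)\,dt\,dy=(t,Y^\varepsilon)_\#\big(\rho^\varepsilon S(u^\varepsilon)\,dt\,dx\big)\rightharpoonup(t,Y)_\#\big(\rho S(u)\,dt\,dx\big).
$$
The pressure $\varepsilon(\varrho^\varepsilon)^\beta\,dt\,dy$ is the image of $(1-\rho^\varepsilon)\pi_\varepsilon\,dt\,dx$. It tends to zero by Lemma 3.

It remains to check that $u$ is a function of $(t,Y)$. For fixed $t$, the monotone map $Y(t,\cdot)$ is injective outside countably many intervals on which it is constant. On those intervals $\rho=1$ and $u=Y_t$.

For fixed $x,x'$, the derivative of $t\mapsto Y(t,x)-Y(t,x')$ vanishes a.e. on its zero set. By Fubini's theorem, for a.e. $t$ the velocity is a.e. constant on each of those intervals. This proves the convergence statement.

*The limit need not be sticky.* Use the classical affine solution, supported in $|y|\le R(t)$:
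$$
\varrho^\varepsilon=\frac1R\Big(1-\frac{y^2}{R^2}\Big)_+^{1/(\beta-1)},\qquad u^\varepsilon=\frac{R'}Ry,
$$
$$
R''=\frac{2\varepsilon\beta}{\beta-1}R^{-\beta},\qquad R(0)=1,\qquad R'(0)=-1 .
$$
Its initial data do not depend on $\varepsilon$. It is smooth inside its support, and all weak entropy pairs vanish continuously on the boundary. So it satisfies (3) with equality.

With $C=4\beta/(\beta-1)^2$, the equation for $R$ has the first integral
$$
(R')^2+C\varepsilon R^{1-\beta}=1+C\varepsilon .
$$
This gives a common bound $M$. It also shows that $R_{\min}\to0$ and
$$
(R')^2=(1+C\varepsilon)\big(1-(R_{\min}/R)^{\beta-1}\big).
$$
Integrating, $R(t)\to|1-t|$ locally uniformly.

The limiting mass therefore collapses to a point at $t=1$ and then expands again. The sticky particle solution remains at rest at the origin for $t\ge1$. ∎

In the variables of (1), this example is a congested block that forms at $t=1$ and rebounds elastically. Its limiting pressure $\pi$ is a nonzero measure carried by $\{t=1\}$. So singular pressures do occur in Theorem A, and the soft congestion approximation does not always select the sticky dynamics of [Be, Pe].
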